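# Vortex–core relative dynamics in binary BECs as a controlled limit of the Gross-Pitaevskii equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum vortex that moves relative to the atoms of a second species trapped in its core. This motion has been modelled by joining vortex and core with a harmonic spring. That model rests on a Gaussian ansatz, needs two widths as input, and predicts a fast precession that was not found in Gross-Pitaevskii simulations. Here we derive the relative dynamics from the coupled Gross-Pitaevskii equations with rigorous error bounds, for a heavy and weakly coupled core in a circular trap. The limit is a point vortex coupled to a full Schrödinger field. For a narrow core it becomes a two-body model with no adjustable parameter, whose anharmonic potential is the density profile of the bare vortex. We find its two rotational modes at arbitrary amplitude, and the kick needed to eject the core. In particular, we prove that the Gross-Pitaevskii equations have solutions that display the fast precession.

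## 1 Introduction

In a mixture of two Bose-Einstein condensates (BECs), the minority species can collect in the density holes that vortices open in the majority species. Such filled vortices have been produced in the laboratory [1, 2] and can form stable vortex–bright solitons [3]. The massive point-vortex model [4, 5] describes their inertia by second-order equations of Lorentz type. Models of this kind have since been compared with Bogoliubov spectra [6], analysed at small mass [7], applied to multiply charged vortices [8], and corrected for the mass of the displaced fluid [9]. They assign a single position to the vortex and its core.

Bellettini, Richaud and Penna [10] gave the two objects separate coordinates. From Gaussian trial functions, and an expansion to second order in the separation, they obtained a massless vortex tied to a Newtonian particle by a spring. Three questions remained open. The spring constant depends on widths that the model does not determine. No small parameter controls the error. Finally, the model predicts a fast precession of the vortex around its core, which their Gross-Pitaevskii (GP) simulations did not show.

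The use of the vortex density profile as a potential for an impurity is not new [11–13]. Rigorous vortex motion laws are also known for one component, both in uniform condensates [14–17] and in prescribed backgrounds that vary slowly across the core [18, 19]. Those theorems do not cover the present problem, where the potential is dynamical and the whole relative motion takes place on the scale of the healing length. To our knowledge, no model of this relative motion has been connected to the GP equations by an error estimate.

Here we prove two such estimates, for a core that is heavy and weakly coupled. They fix the coupling at every separation, allow the core to deform, and show that the fast precession does occur in GP dynamics. The proofs use the nondegeneracy of the vortex [20], a phase decomposition in the spirit of Refs. [21, 22], momentum balance as in Refs. [14–16], and modulated energies [23].

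Section 2 introduces the two limiting models, and Sec. 3 solves for the modes of the simpler one. Section 4 states the theorems that link both to the GP equations, and Sec. 5 discusses their scope. The proofs are in the appendices.

## 2 Parameter-free models for a vortex coupled to a massive core

We consider two quasi-two-dimensional condensates with atomic masses $m_a,m_b$ and couplings $g_{aa},g_{ab}>0$, $g_{bb}\ge0$. Component $a$ has bulk density $n_a$, and component $b$ has $N_b$ atoms. Lengths are measured in $\xi=\hbar/\sqrt{2m_ag_{aa}n_a}$ and the time $t$ in $\hbar/(g_{aa}n_a)$. We set $\psi_a=\sqrt{n_a}\,e^{-it}u$, $\psi_b=\sqrt{N_b}\,w/\xi$, and

$$
\varepsilon=\frac{2m_ag_{ab}N_b}{\hbar^2},\qquad \nu=\frac{N_b}{n_a\xi^2},\qquad M=\frac{\varepsilon\nu\, m_b}{2m_a},\qquad \beta=\frac{\nu g_{bb}}{g_{ab}} .
$$

Dots denote derivatives in the slow time $\tau=\varepsilon t$. The coupled GP equations are then exactly

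$$
\begin{aligned}
i\varepsilon\dot u&=-\Delta u+(|u|^2-1+\varepsilon|w|^2)u,\\
i\nu\dot w&=-\frac{\nu^2}{2M}\Delta w+(|u|^2+\beta|w|^2)w,\qquad \|w\|_2=1 .
\end{aligned}\tag{1}
$$

The immiscibility condition reads $\beta<\varepsilon$. We take $\varepsilon\to0$ at fixed $M$, which means weak coupling and heavy $b$ atoms.

The trap is the disc $D=\{|x|<R\}$, with Neumann conditions for both fields. As in the ansatz of Ref. [10], the flow is tangential at the wall and the healing layer there is left out. The conserved energy is

$$
E(u)+\varepsilon\int_D\Big(\frac{\nu^2}{2M}|\nabla w|^2+|u|^2|w|^2+\frac\beta2|w|^4\Big),\qquad
E(u)=\int_D|\nabla u|^2+\tfrac12(1-|u|^2)^2 .\tag{2}
$$

We identify $\mathbb R^2$ with $\mathbb C$, so that $x^\perp=ix$. The bare vortex $V=f(r)e^{i\theta}$ solves $\Delta V+(1-|V|^2)V=0$ in the plane. Its profile increases from 0 to 1, with $1-f^2\sim r^{-2}$ and $f'\sim r^{-3}$ at infinity [24]. We write $V_X,f_X,\theta_X$ for the translates centred at $X$. Adding the image vortex gives

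$$
U_X=e^{i\gamma_X}V_X,\qquad \gamma_X(x)=-\arg(1-x\bar X/R^2),
$$

and the associated wall energy is $\mathcal W(X)=2\pi\ln(1-|X|^2/R^2)$.

### 2.1 Vortex coupled to a wave

The first model keeps the whole core wavefunction $\phi$. Its Hamiltonian is

$$
\mathcal H(X,\phi)=\frac{\mathcal W(X)}{\varepsilon}+\int_D\Big(\frac{\nu^2}{2M}|\nabla\phi|^2+f_X^2|\phi|^2+\frac\beta2|\phi|^4\Big).
$$

With Neumann conditions for $\phi$, the equations of motion are

$$
2\pi\dot X^\perp=\nabla_X\mathcal H,\qquad
i\nu\dot\phi=-\frac{\nu^2}{2M}\Delta\phi+(f_X^2+\beta|\phi|^2)\phi .\tag{3}
$$

### 2.2 Vortex coupled to a particle

The second model describes a narrow core located at $q$. With $\ell=|q-X|$, it reads

$$
2\pi\dot X^\perp=\frac{\nabla\mathcal W(X)}{\varepsilon}+k(\ell)(X-q),\qquad
M\ddot q=-k(\ell)(q-X),\qquad k(\ell)=\frac{2f(\ell)f'(\ell)}{\ell}.\tag{4}
$$

In physical units, the coupling energy is

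$$
g_{ab}n_aN_b\,f^2(|\mathbf r_c-\mathbf r_v|/\xi).
$$

Replacing $k(\ell)$ by $k(0)$ gives the equations of Ref. [10]. Their coefficient $\sigma_{ab}$ is now fixed by the known slope $f'(0)\simeq0.583$:

$$
\sigma_{ab}=f'(0)^2/\xi^2\simeq0.34/\xi^2 .
$$

At large separation $k\sim2/\ell^4$, and the potential well has finite depth.

## 3 Normal modes at finite amplitude

### 3.1 Uniform circular orbits

Insert $X=r_ve^{i\omega\tau}$ and $q=r_ce^{i\omega\tau}$ in Eq. (4), with real $r_v,r_c$. This gives

$$
2\pi(\omega-\Omega)r_v=k(\ell)(r_c-r_v)=M\omega^2r_c,\qquad \Omega=\frac{2}{\varepsilon(R^2-r_v^2)} .
$$

Without the wall term ($\Omega=0$), every separation $\ell>0$ carries two exact solutions:

$$
\omega_\pm(\ell)=-\frac{k(\ell)}{4\pi}\pm\sqrt{\frac{k(\ell)^2}{16\pi^2}+\frac{k(\ell)}{M}},\qquad
r_v=\frac{k(\ell)\,\ell}{2\pi\omega_\pm},\qquad r_c=\frac{k(\ell)\,\ell}{M\omega_\pm^2}.\tag{5}
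$$

The physical unit of frequency is $g_{ab}N_b/(\hbar\xi^2)$. As $\ell\to0$, $|\omega_-|$ and $\omega_+$ become the eigenfrequencies $\omega_1^0$ and $\omega_2^0$ of Ref. [10].

The branch $\omega_-$ turns against the circulation. For large $M$ it has $r_c\to0$, so the vortex circles an almost stationary core. This is the fast precession.

### 3.2 Kicked core and escape threshold

We again omit the wall term. Start from $q=X$ and give the core a velocity $v_0$. The vector $M\dot q-2\pi X^\perp$ is conserved, and a shift of origin makes it vanish. Then $\dot q=2\pi X^\perp/M$.

Let $y=q-X$. The energy $2\pi^2|X|^2/M+f^2(\ell)$ is conserved. So is $2y\cdot X+|X|^2$, because $\dot q\perp X$ and $\dot X\perp y$. Together these give $y\cdot X=Mf^2/(4\pi^2)$. Since $\ell\dot\ell=2\pi\,y\cdot X^\perp/M$, we obtain

$$
\frac M2\dot\ell^{\,2}+\mathcal U(\ell)=\frac M2|v_0|^2,\qquad
\mathcal U(\ell)=f^2(\ell)+\frac{Mf^4(\ell)}{8\pi^2\ell^2}.\tag{6}
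$$

The function $\mathcal U$ is bounded. The core stays bound if $M|v_0|^2/2<\sup\mathcal U$, and it escapes if $M|v_0|^2/2>\sup\mathcal U$. A harmonic spring has no such threshold.

## 4 Gross-Pitaevskii results

Fix $\Lambda\ge1$ and $T>0$, and put $L=\ln(1/\varepsilon)$. We assume that the trap radius and the initial vortex position $X_0$ satisfy

$$
|X_0|\le R/2,\qquad 1+|X_0|\le\Lambda\varepsilon R^2,\qquad R\le\varepsilon^{-\Lambda}.\tag{7}
$$

This includes $R\sim1/\varepsilon$ with the vortex anywhere in $|x|\le R/2$. It also includes $R\sim\varepsilon^{-1/2}$ with the vortex near the centre, where $\Omega$ is comparable to $\omega_\pm$.

The initial fields $u_0,w_0$ lie in $H^2(D)$, obey the Neumann condition, and satisfy

$$
\|u_0-U_{X_0}\|_{H^1}\le\varepsilon,\qquad\|w_0\|_2=1 .\tag{8}
$$

Such $u_0$ exist by density. Equations (1) then have a unique global $H^2$ solution, by the argument of Brezis and Gallouët [25].

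We say that $u$ is a *vortex at $Z$ with distortion $d$* if, for some real $\alpha$ and complex $z$,

$$
u=e^{i(\gamma_Z+\alpha)}(V_Z+z),\qquad d=\|z\|_{H^1}+\|\nabla\alpha\|_{H^1}.\tag{9}
$$

The distortion includes both sound and deformation of the vortex. For $d\le1$, it bounds $\||u|^2-f_Z^2\|_2$ up to a constant.

### 4.1 Trajectories

**Theorem 1 (wave core).** *Fix $M,\nu>0$. Assume (7), (8), $0\le\beta\le\Lambda$ and $\|w_0\|_{H^2}\le\Lambda$. Let $(X,\phi)$ solve (3) with data $(X_0,w_0)$. There are $C,\varepsilon_0>0$, depending only on $\Lambda,T,M,\nu$, such that for $\varepsilon<\varepsilon_0$ and $0\le\tau\le T$ the solution of (1) has the form (9), with*

$$
|Z-X|+\|w-\phi\|_2\le C\varepsilon L,\qquad d\le C\varepsilon\sqrt L .
$$

The core may have any shape, and the mixture may lie on either side of the miscibility threshold.

**Theorem 2 (particle core).** *Fix $M>0$. Assume (7), (8), $\beta\ge0$ and $\varepsilon\le\nu^2$. Suppose that $|q_0-X_0|+|v_0|\le\Lambda$ and*

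$$
\int_D|x-q_0|^2|w_0|^2+|(-i\nu\nabla-Mv_0)w_0|^2+\beta|w_0|^4\le\Lambda\nu .\tag{10}
$$

*Let $(X,q)$ solve (4) with $X(0)=X_0$, $q(0)=q_0$, $\dot q(0)=v_0$. There are $C,\nu_0>0$, depending only on $\Lambda,T,M$, such that for $\nu<\nu_0$ and $0\le\tau\le T$ the solution of (1) has the form (9), with*

$$
|Z-X|^2+\int_D\min(|x-q|^2,1)\,|w|^2\le C\nu,\qquad d^2\le C\varepsilon\nu .
$$

A moving Gaussian of width $\sqrt\nu$, cut off smoothly before the wall, satisfies (10) for a suitable $\Lambda$ whenever $\beta\le\nu^2$. This covers the whole immiscible range.

### 4.2 Existence of the fast precession

**Corollary.** *Fix $M$ and $T$, and take any orbit (5) or any kicked orbit of Sec. 3.2. Let $R=1/\varepsilon$, $\varepsilon\le\nu^2$ and $0\le\beta\le\nu^2$, with $\nu$ small. Then Eqs. (1) have a solution whose vortex and core follow that orbit for $0\le\tau\le T$, within $O(\sqrt\nu)$ in the sense of Theorem 2.*

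*Proof.* Apply Theorem 2 to Gaussian data. For bounded $X$ the wall term in (4) is $O(\varepsilon)$. By Gronwall's inequality, dropping it changes the orbit by $O(\varepsilon)$. ∎

The fast precession therefore occurs in GP dynamics, at any prescribed amplitude and for any prescribed number of turns.

This does not conflict with the simulations of Ref. [10]. Their parameters ($a_{ab}=24a_0$, $d_z=0.4\,\mu$m, $N_b=5\times10^3$, $m_b/m_a=39/23$) give

$$
\varepsilon=2\sqrt{2\pi}\,\Big(1+\frac{m_a}{m_b}\Big)\frac{a_{ab}}{d_z}N_b\simeq1.3\times10^2 .
$$

The core is then far from a weak perturbation. This is consistent with those authors' suggestion that the vortex profile deforms.

## 5 Concluding remarks

We have shown that the relative motion of a vortex and a heavy, weakly coupled core is governed by Eqs. (3), and by Eqs. (4) when the core is narrow. The harmonic model of Ref. [10] is the small-separation limit of Eqs. (4), with its spring constant now determined. The full coupling gives amplitude-dependent frequencies and an escape threshold, and the corresponding orbits are followed by GP solutions.

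The results are asymptotic, and we have not evaluated the constants. They need a large ratio $m_b/m_a$, so they do not cover the sodium–potassium mixture. They hold for any fixed number of internal periods. For a vortex at distance $R/2$ from the centre, this is much less than one revolution around the trap. Longer times, on which sound emission is expected to damp the modes, and strong coupling lie outside this analysis.

## Appendix A Energy and momentum near a displaced vortex

Constants in $\lesssim$ and $O(\cdot)$ depend only on the fixed parameters, and $\varepsilon$ is small. Integrals are over $D$, $n$ is the outer normal, and repeated indices are summed. The Sobolev, trace and Gagliardo–Nirenberg constants are uniform for $R\ge1$.

All centres $X$ lie within a fixed distance of $X_0$. We often drop the subscript $X$, and write $r=|x-X|$ and $\Theta=\theta+\gamma$. By (7), $|X|\le2R/3$ and

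$$
|\nabla\gamma|\lesssim\min(\varepsilon,R^{-1}),\qquad
|\nabla\partial_X\gamma|\lesssim R^{-2}\lesssim\varepsilon,\qquad
\|\nabla V\|_2^2+\|1-f^2\|_1\lesssim L .
$$

The first three derivatives of $\mathcal W$ are $O(\varepsilon)$.

We have $\nabla\Theta=\nabla^\perp\ln|(x-X)/(R^2-x\bar X)|$, and this logarithm is constant on $\partial D$. Hence $\partial_n\Theta=0$, and $\int\nabla\Theta\cdot\nabla\eta=0$ for real $\eta\in H^2$. Since $(f^2-1)\nabla\theta$ is divergence free,

$$
\int f^2\nabla\Theta\cdot\nabla\eta=\int(f^2-1)\nabla\gamma\cdot\nabla\eta-\oint(f^2-1)\,\eta\,\partial_n\gamma .
$$

We may subtract the mean of $\eta$, so that $\oint|\eta|\lesssim R\|\nabla\eta\|_2$. It follows that

$$
\Big|\int f^2\nabla\Theta\cdot\nabla\eta\Big|\lesssim\varepsilon\min\big(\|\nabla\eta\|_2,\ L\|\nabla\eta\|_\infty\big).\tag{A1}
$$

### A.1 A momentum that locates the vortex

Let $j(u)=\operatorname{Im}(\bar u\nabla u)$, $T_{kl}(u)=\operatorname{Re}(\partial_k\bar u\,\partial_lu)$ and $\varrho=|w|^2$. Take a smooth $\chi_0$ equal to 1 on $[0,1/8]$ and to 0 beyond $1/4$. For a unit vector $\mathbf e$, define

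$$
\mathbf a=\nabla^\perp\chi,\qquad \chi=-\mathbf e^\perp\!\cdot(x-X_0)\,\chi_0(|x-X_0|/R).
$$

Thus $\mathbf a$ is divergence free and equals $\mathbf e$ near the vortex. Its gradient is $O(1/R)$ and is supported where $r\sim R$.

Put $(\Xi_X)_l=(\partial_la_k+\partial_ka_l)\partial_k\Theta_X$. Let $\lambda$ be the zero-mean solution of the Neumann problem

$$
\int(\Xi_{X_0}+\nabla\lambda)\cdot\nabla\eta=0\quad\text{for all }\eta\in H^1.\tag{A2}
$$

Rescaling to the unit disc gives $|\lambda|\lesssim R^{-1}$ and $|\nabla\lambda|\lesssim R^{-2}$. Define vectors $G$ and $F$ by

$$
\mathbf e\cdot G(u)=\int\mathbf a\cdot j+\lambda(|u|^2-1),\qquad
\mathbf e\cdot F(u)=2\int\big(\partial_la_k\,T_{kl}+\nabla\lambda\cdot j\big).
$$

The purpose of $\lambda$ is to cancel the leading contribution of sound to $F$.

Equations (1) give $\varepsilon\partial_\tau|u|^2=-2\operatorname{div}j$. They also give $\varepsilon\partial_\tau j_k=-2\partial_lT_{kl}-\varepsilon|u|^2\partial_k\varrho$, up to a gradient. Therefore

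$$
\mathbf e\cdot\dot G=\varepsilon^{-1}\mathbf e\cdot F(u)+\int\varrho\,\mathbf a\cdot\nabla|u|^2 .\tag{A3}
$$

**Lemma 1.** *For the undistorted vortex,*

$$
\begin{aligned}
E(U_X)-E(U_{X_0})&=\mathcal W(X)-\mathcal W(X_0)+O(\varepsilon^2L),\\
G(U_X)-G(U_{X_0})&=-2\pi(X-X_0)^\perp+O(\varepsilon L),\\
F(U_X)&=-\nabla\mathcal W(X)+O(\varepsilon^2L).
\end{aligned}
$$

*Proof. Energy.* Let $e_V$ be the energy density of $V$. Then

$$
E(U)=\int e_V+2\int f^2\nabla\Theta\cdot\nabla\gamma-\int f^2|\nabla\gamma|^2 .
$$

The second term is $O(\varepsilon^2L)$ by (A1). Up to the same error, the third is $-\int|\nabla\gamma|^2$, which equals $\mathcal W/2$ by the power series of $\gamma$.

For the first term, $e_V-r^{-2}$ is $O(r^{-4})$ at infinity, with derivative $O(r^{-5})$. The $X$-gradient of its integral outside $D$ is $\oint(e_V-r^{-2})n$. Because $\oint n=0$, this is $O(|X|R^{-4})=O(\varepsilon^2)$. Up to a constant, the part $r^{-2}$ contributes $\int_0^{2\pi}\ln r_\partial\,d\theta$, where $r_\partial(\theta)$ is the distance from $X$ to the wall in direction $\theta$. Since $r_\partial(\theta)r_\partial(\theta+\pi)=R^2-|X|^2$, this is $\mathcal W/2$ plus a constant.

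*Momentum.* Using $\int\mathbf a\cdot\nabla\gamma=0$,

$$
\mathbf e\cdot G(U)=-\int\chi\,\frac{(f^2)'}{r}+\int(f^2-1)\,\mathbf a\cdot\nabla\gamma+\int\lambda(f^2-1).
$$

The function $(f^2)'/r$ has integral $2\pi$ over the plane and decays as $r^{-4}$. So the first term has $X$-gradient $2\pi\mathbf e^\perp+O(R^{-2})$. The second term is $O(\varepsilon L)$. The third has $X$-gradient $O(LR^{-2})$, by integration by parts.

*Flux.* The term with $\lambda$ is $O(\varepsilon^2L)$ by (A1). Next,

$$
T(U)=T(V)+f^2(\nabla\Theta\otimes\nabla\Theta-\nabla\theta\otimes\nabla\theta).
$$

The tensor $T(V)$ contributes nothing, since $V$ is stationary. Replacing $f^2$ by 1 costs $O(\varepsilon R^{-2})$. The tensor $\nabla\Theta\otimes\nabla\Theta-\frac12|\nabla\Theta|^2\mathbb 1$ is divergence free away from $X$. Integrating by parts down to a small circle around $X$ gives

$$
\int\partial_la_k\,\partial_k\Theta\,\partial_l\Theta=-2\pi\,\mathbf e\cdot(\nabla\gamma(X))^\perp .
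$$

The same integral with $\theta$ in place of $\Theta$ vanishes. The claim follows from $\nabla\gamma(X)=X^\perp/(R^2-|X|^2)$. ∎

### A.2 Effect of a distortion

Define the quadratic form

$$
Q(z,\alpha)=\int|\nabla z+iV\nabla\alpha|^2+2(\operatorname{Re}\bar Vz)^2-(1-f^2)|z|^2+2\nabla\alpha\cdot\operatorname{Im}(\bar z\nabla V).\tag{A4}
$$

**Lemma 2.** *Let $u$ have the form (9) with centre $X$, and suppose $\delta:=\|z\|_2+\|\nabla\alpha\|_{H^1}\le1$. Then*

$$
\begin{aligned}
E(u)-E(U_X)&=Q(z,\alpha)+O\big(\varepsilon\sqrt L\,d+(\varepsilon+\delta)d^2\big),\\
|G(u)-G(U_X)|&\lesssim\delta(\sqrt L+d),\\
|F(u)-F(U_X)|&\lesssim\varepsilon\sqrt L\,d+d^2\qquad\text{if }d\le1 .
\end{aligned}
$$

*Proof.* Write $e^{-i(\gamma+\alpha)}\nabla u=\mathbf A+\mathbf B$ and $|u|^2=f^2+\sigma$, where

$$
\mathbf A=iV\nabla\Theta+e^{i\theta}\nabla f,\qquad
\mathbf B=\nabla z+iV\nabla\alpha+iz\nabla(\gamma+\alpha),\qquad
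\sigma=2\operatorname{Re}\bar Vz+|z|^2 .
$$

*Energy.* By the equation for $V$ and $\partial_n\Theta=0$, the part linear in $(z,\alpha)$ is

$$
2\operatorname{Re}\!\int\bar z\,\big(|\nabla\gamma|^2V-2i\nabla\gamma\cdot\nabla V\big)+2\operatorname{Re}\!\oint\bar z\,e^{i\theta}\partial_nf+2\!\int f^2\nabla\Theta\cdot\nabla\alpha .
$$

These terms are $O(\varepsilon\sqrt L\,d)$, $O(R^{-5/2}d)$ and $O(\varepsilon d)$. The quadratic part is $Q$, plus terms containing $\nabla\gamma$ that are $O(\varepsilon d^2)$. The higher terms are $O(\delta d^2)$, because $\|z\nabla\alpha\|_2+\|z\|_4^2\lesssim\delta d$ and $\|z\|_3^3\lesssim\delta^2d$.

*Momentum.* With $g=\alpha+\operatorname{Im}\bar Vz$,

$$
j(u)-j(U)-\nabla g=2\operatorname{Im}(\bar z\nabla V)+(f^2-1)\nabla\alpha+\operatorname{Im}(\bar z\nabla z)+\sigma\nabla(\gamma+\alpha).\tag{A5}
$$

The right side has $L^1$ norm $O(\delta(\sqrt L+d))$. The bound on $G$ follows from $\int\mathbf a\cdot\nabla g=0$ and $\|\lambda\|_2\lesssim1$.

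*Flux.* On the support of $\nabla\mathbf a$,

$$
\operatorname{Re}(\bar A_kB_l)=\partial_k\Theta\,\operatorname{Im}(\bar VB_l)+O(R^{-3}|\mathbf B|),\qquad
\operatorname{Im}(\bar V\mathbf B)=\nabla g+O\Big(\frac{|z|+|\nabla\alpha|}{R}+|z||\nabla\alpha|\Big).
$$

Combining this with (A5) and $\|\mathbf B\|_2\lesssim d$ gives

$$
\mathbf e\cdot\big(F(u)-F(U)\big)=2\int(\Xi_X+\nabla\lambda)\cdot\nabla g+O(\varepsilon\sqrt L\,d+d^2).
$$

By (A2), the integral is at most $\|\Xi_X-\Xi_{X_0}\|_2\|\nabla g\|_2\lesssim R^{-2}d$ in modulus. ∎

## Appendix B Rigidity of the vortex profile

We use the following theorem of del Pino, Felmer and Kowalczyk [20], as restated in Ref. [22]. Let $H_B$ be the space of fields $\zeta$ for which each term of

$$
\mathcal B(\zeta)=\int_{\mathbb R^2}|\nabla\zeta|^2-(1-f^2)|\zeta|^2+2(\operatorname{Re}\bar V\zeta)^2
$$

is integrable. *Then $\mathcal B\ge0$ on $H_B$, and its kernel is the real span of $\partial_1V$ and $\partial_2V$.*

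**Lemma 3.** *On the whole plane, let $z\in H^1$ and $\nabla\alpha\in L^2$. Then $Q(z,\alpha)\ge0$. If equality holds, $z+i\alpha V$ is a real combination of $iV,\partial_1V,\partial_2V$.*

*Proof.* The form $Q$ is invariant under the rotations $(z,\alpha)(x)\mapsto(e^{-is}z,\alpha)(e^{is}x)$ and the reflection $(z,\alpha)(x)\mapsto(\bar z,-\alpha)(\bar x)$. Let $(z_0,\alpha_0)=(ib(r)V,\alpha_0(r))$ be the component that is rotation invariant and odd under reflection. Let $(z_*,\alpha_*)$ be the rest. By symmetry, $Q(z,\alpha)=Q(z_0,\alpha_0)+Q(z_*,\alpha_*)$.

Using $\operatorname{div}(f\nabla f)=|\nabla V|^2-(1-f^2)f^2$, an integration by parts gives

$$
Q(z_0,\alpha_0)=\int_{\mathbb R^2} f^2|\nabla(b+\alpha_0)|^2 .
$$

There are no boundary terms, because $z_0\in H^1$ forces $bf\to0$ at $r=0$ and at infinity.

For $\alpha\in C_c^\infty$ we have $Q(z,\alpha)=\mathcal B(z+i\alpha V)$, since both sides are the second variation of the energy at the critical point $V$. Both sides are continuous in the norm $\|\nabla\alpha\|_2+\|\alpha/(1+r)\|_2$, for which $C_c^\infty$ is dense. This norm is finite for $\alpha_*$, whose angular mean vanishes. Hence $z_*+i\alpha_*V\in H_B$, the identity holds for it, and the quoted theorem applies. ∎

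**Lemma 4.** *On $D$, suppose that*

$$
\int\nabla\alpha\cdot\nabla\eta=\int\eta\operatorname{Im}\bar Vz\quad\text{for all real }\eta\in H^1,\qquad
\Big|\operatorname{Re}\!\int\bar z\,\nabla V\Big|\lesssim\frac{\|\nabla\alpha\|_2}{R}.\tag{B1}
$$

*Then $Q(z,\alpha)\ge c\,d^2$ for all large $R$, with $c>0$ independent of $R$ and $X$.*

*Proof.* The first condition is a Neumann problem on a convex domain, so

$$
\|\nabla^2\alpha\|_2\le\|\Delta\alpha\|_2\le\|z\|_2 .\tag{B2}
$$

If the claim fails, there is a sequence $(z_n,\alpha_n)$ with $R_n\to\infty$, $d_n=1$ and $\limsup Q\le0$. Centre the coordinates at the vortex, so that the discs exhaust the plane. Along a subsequence, $z_n,\nabla z_n,\nabla\alpha_n$, extended by zero, converge weakly in $L^2$ to $z,\nabla z,\nabla\alpha$. Moreover $z_n$ and $\nabla\alpha_n$ converge strongly in $L^2_{\rm loc}$.

The last two terms of (A4) converge, since their coefficients vanish at infinity. The first two are weakly lower semicontinuous. So $Q(z,\alpha)\le0$, and Lemma 3 gives $z+i\alpha V=c_0\,iV+c_k\partial_kV$.

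We show that this limit is trivial. Use the product

$$
[(z,\alpha),(z',\alpha')]=\int_{\mathbb R^2}\operatorname{Re}\bar zz'+\nabla\alpha\cdot\nabla\alpha' .
$$

By the first condition in (B1), $(z,\alpha)$ is orthogonal to $(-i\eta V,\eta)$ for all $\eta\in H^1(\mathbb R^2)$. Let $\eta_k$ be smooth and equal to $\partial_k\theta$ for $r\ge1$. Then $\nabla\eta_k\in L^2$ and $p_k=\partial_kV-i\eta_kV\in L^2$. The two conditions in (B1) together show that $(z,\alpha)$ is orthogonal to $(p_k,\eta_k)$.

Now $z-c_kp_k=-i\eta V$ with $\eta=\alpha-c_0-c_k\eta_k$, and this forces $\eta\in H^1$. Up to a constant in $\alpha$, we thus have $(z,\alpha)=c_k(p_k,\eta_k)+(-i\eta V,\eta)$. So $(z,\alpha)$ is orthogonal to itself, which means $z=0$ and $\nabla\alpha=0$.

The first two terms of (A4) therefore tend to zero. With $b_n=\operatorname{Im}\bar Vz_n$,

$$
\nabla b_n+f^2\nabla\alpha_n=\operatorname{Im}\big[\bar V(\nabla z_n+iV\nabla\alpha_n)+z_n\nabla\bar V\big]\to0\quad\text{in }L^2 .
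$$

Choosing $\eta=b_n$ in (B1) gives $\|b_n\|_2^2+\|f\nabla\alpha_n\|_2^2\to0$. We also have $\operatorname{Re}\bar Vz_n\to0$ and local convergence to zero. Hence $z_n$ and $\nabla\alpha_n$ tend to zero in $L^2$, and then so does $\nabla z_n$. By (B2), $d_n\to0$, a contradiction. ∎

We now define a vortex position and an excess energy directly from the field:

$$
Y=X_0+\frac{\big(G(u)-G(U_{X_0})\big)^\perp}{2\pi},\qquad
\mathcal E=\frac{E(u)-E(U_{X_0})-\mathcal W(Y)+\mathcal W(X_0)}{\varepsilon}+C_0\varepsilon L .
$$

Here $C_0$ is a sufficiently large constant. By (8) and Lemma 2,

$$
|Y(0)-X_0|+|\mathcal E(0)|\lesssim\varepsilon L .\tag{B3}
$$

**Lemma 5.** *Suppose that $|Y-X_0|\lesssim1$ and $E(u)\le E(U_{X_0})+O(\varepsilon)$ on $[0,\tau_1]$. Then, on this interval, $u$ has the form (9), with*

$$
\varepsilon L+\frac{d^2}{\varepsilon}\lesssim\mathcal E\lesssim1,\qquad
|Z-Y|\lesssim\sqrt{\varepsilon L\,\mathcal E},\qquad
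|F(u)+\nabla\mathcal W(Y)|\lesssim\varepsilon\mathcal E .
$$

*Proof.* At each time, let

$$
m=\min\big\{\|e^{-i\Phi}u-V_Z\|_2^2+\|\nabla(\Phi-\gamma_Z)\|_2^2:\ \Phi\in H^1\text{ real},\ |Z-Y|\le1\big\}.
$$

The minimum is attained by the direct method, since the mean of $\Phi$ may be taken in $[0,2\pi]$. It is continuous in $u\in L^2$ and in $Y$, hence in time. Also $m(0)\le\varepsilon^2$.

At a minimizer, put $\alpha=\Phi-\gamma_Z$ and $z=e^{-i\Phi}u-V_Z$. Variation of $\Phi$ gives exactly the first condition in (B1). So $\delta\lesssim\sqrt m$, by (B2).

Suppose $m\le\sqrt\varepsilon$. Differentiating the definition of $z$ and using $E(u)\lesssim L$ gives $d\lesssim\sqrt L+\delta d$, so $d\lesssim\sqrt L$. Lemmas 1 and 2 then give

$$
|Z-Y|\lesssim\delta\sqrt L+\varepsilon L .\tag{B4}
$$

In particular $|Z-Y|<1$, so $Z$ may be varied freely. This gives the second condition in (B1), because $\|\nabla\partial_Z\gamma_Z\|_2\lesssim1/R$. By Lemmas 2 and 4,

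$$
E(u)-E(U_Z)\ge\tfrac c2d^2-O(\varepsilon^2L).
$$

By (B4), $|\mathcal W(Z)-\mathcal W(Y)|\lesssim\varepsilon\sqrt L\,d+\varepsilon^2L$. With Lemma 1 and $C_0$ large, we obtain $\mathcal E\gtrsim\varepsilon L+d^2/\varepsilon$.

The hypotheses give $\mathcal E\lesssim1$, so $m\le d^2\lesssim\varepsilon$. By continuity, $m$ never reaches $\sqrt\varepsilon$. The other two bounds follow from (B4) and the flux estimates in Lemmas 1 and 2. ∎

## Appendix C Proof of the error bounds

In both models $|\dot X|\lesssim1+|X-X_0|$, so $|X-X_0|\lesssim1$ up to time $T$. We work on the maximal subinterval of $[0,T]$ on which $|Y-X|\le1$. The final estimates give $|Y-X|\ll1$, so this interval is all of $[0,T]$.

The integral multiplying $\varepsilon$ in (2) is nonnegative and initially bounded. Hence $E(u)\le E(U_{X_0})+O(\varepsilon)$, and Lemma 5 applies. Since $\mathcal E\ge0$, that integral also stays bounded.

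Put $\sigma_Y=|u|^2-f_Y^2$. Conservation of (2) becomes

$$
\mathcal E+\int\sigma_Y\varrho+\mathcal H(Y,w)=\text{const}.\tag{C1}
$$

We have $\sigma_Y=\sigma+f_Z^2-f_Y^2$, with $\|\sigma\|_4\lesssim d$ and $|\nabla\sigma|\lesssim(|z|+|\nabla z|)(1+|z|)$. Lemma 5 and Hölder's inequality give

$$
\begin{aligned}
\Big|\int\sigma_Y\varrho\Big|&\lesssim\sqrt{\varepsilon\mathcal E}\,\big(\sqrt L+\|\varrho\|_{4/3}\big),\\
\int|\nabla\sigma_Y|\varrho&\lesssim\mathcal N:=\mathcal E+\sqrt{\varepsilon\mathcal E}\,\|\varrho\|_2+\varepsilon\mathcal E\|\varrho\|_4 .
\end{aligned}\tag{C2}
$$

Since $|(\mathbf a-\mathbf e)\cdot\nabla f_Y^2|\lesssim R^{-3}$, Eq. (A3) yields the approximate Magnus law

$$
2\pi\dot Y^\perp=\nabla_Y\mathcal H(Y,w)+\mathbf r,\qquad|\mathbf r|\lesssim\mathcal N .\tag{C3}
$$

### C.1 Proof of Theorem 1

Here $\|w\|_{H^1}\lesssim1$, so $\mathcal N+\|\sigma_Yw\|_2\lesssim\mathcal E$.

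We first bound the model solution. Conservation of $\mathcal H$ bounds $\|\phi\|_{H^1}$. Equation (3) and its time derivative give

$$
\|\phi\|_{H^2}\lesssim1+\|\dot\phi\|_2,\qquad \frac{d}{d\tau}\|\dot\phi\|_2\lesssim1+\|\phi\|_\infty^2\|\dot\phi\|_2 .
$$

The inequality $\|\phi\|_\infty^2\lesssim\ln(2+\|\phi\|_{H^2})$ of Ref. [25] then bounds $\|\dot\phi\|_2$ and $\|\phi\|_\infty$ on $[0,T]$, uniformly in $R$.

Equip $\mathbb R^2\times L^2$ with the product $\langle(X,\phi),(Y,w)\rangle=X\cdot Y+2\operatorname{Re}\int\bar\phi w$. The operator $\mathcal J(X,\phi)=(2\pi X^\perp,i\nu\phi)$ is antisymmetric. With $\zeta=(X,\phi)$ and $\tilde\zeta=(Y,w)$,

$$
\mathcal J\dot\zeta=\nabla\mathcal H(\zeta),\qquad
\mathcal J\dot{\tilde\zeta}=\nabla\mathcal H(\tilde\zeta)+\mathcal R,\qquad
\mathcal R=(\mathbf r,\sigma_Yw),\qquad\|\mathcal R\|\lesssim\mathcal E .
$$

Let $s=\|\tilde\zeta-\zeta\|$, $\tilde w=w-\phi$ and $\Gamma=\langle\nabla\mathcal H(\zeta),\tilde\zeta-\zeta\rangle$. We need three estimates.

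First, subtract the two equations. The cubic term contributes to $\frac{d}{d\tau}\|\tilde w\|_2^2$ at most a constant times $\int|\phi|^2|\tilde w|^2+|\phi||\tilde w|^3$. This is $O(s^2)$, because $\|\tilde w\|_3^3\lesssim\|\tilde w\|_2^2\|\tilde w\|_{H^1}$. Thus

$$
\frac{d}{d\tau}s^2\lesssim s^2+s\,\mathcal E .\tag{C4}
$$

Second, convexity of the quartic term gives

$$
\mathcal H(\tilde\zeta)-\mathcal H(\zeta)-\Gamma\ge\frac{\nu^2}{2M}\|\nabla\tilde w\|_2^2-O(s^2).
$$

By (B3) and (C2), the constant in (C1) is $\mathcal H(\zeta)+O(\varepsilon L)$. Also $|\int\sigma_Y\varrho|\le\mathcal E/2+O(\varepsilon L)$. Hence

$$
\mathcal E+\|\nabla\tilde w\|_2^2\lesssim\varepsilon L+|\Gamma|+s^2 .\tag{C5}
$$

Third, antisymmetry of $\mathcal J$ gives

$$
\dot\Gamma=-\big\langle\dot\zeta,\ \nabla\mathcal H(\tilde\zeta)-\nabla\mathcal H(\zeta)-\nabla^2\mathcal H(\zeta)(\tilde\zeta-\zeta)+\mathcal R\big\rangle .
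$$

The differentiation is legitimate because $\tilde w$ lies in the domain of the Neumann Laplacian and $\ddot\phi$ in its dual. The Laplacian cancels from the Taylor remainder. What is left is at least quadratic in $(Y-X,\tilde w)$, and has norm $O(s^2+\|\nabla\tilde w\|_2^2)$ by Sobolev embedding. So

$$
|\dot\Gamma|\lesssim s^2+\|\nabla\tilde w\|_2^2+\mathcal E .\tag{C6}
$$

Initially $s+|\Gamma|\lesssim\varepsilon L$. Gronwall's inequality applied to (C4)–(C6) gives $|\Gamma|+s^2\lesssim\varepsilon L$, and so $\mathcal E\lesssim\varepsilon L$. Inserting this in (C4) improves the bound to $s\lesssim\varepsilon L$. Lemma 5 completes the proof. ∎

### C.2 Proof of Theorem 2

The quantities $q-X_0$, $\dot q$ and $\ddot q$ are bounded on $[0,T]$. Let

$$
v=-\nabla^\perp\big[\dot q^\perp\!\cdot(x-q)\,\chi_0(|x-q|/8)\big].
$$

This field is divergence free, equals $\dot q$ for $|x-q|\le1$, and vanishes for $|x-q|\ge2$. Let $\kappa(y)$ be smooth, equal to $|y|^2$ for $|y|\le1$, at least 1 elsewhere, and constant for $|y|\ge2$. Define

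$$
\Pi=-i\nu\nabla-Mv,\qquad J=\nu j(w),\qquad\tilde J=J-Mv\varrho=\operatorname{Re}(\bar w\,\Pi w),
$$

$$
K=\int\frac{|\Pi w|^2}{2M}+\frac\beta2\varrho^2,\qquad I=\int\kappa(x-q)\varrho .
$$

The energy bound gives $K\lesssim1$. The diamagnetic inequality $\nu|\nabla|w||\le|\Pi w|$ and the Gagliardo–Nirenberg inequalities give

$$
\|\varrho\|_2\lesssim1+\sqrt K/\nu,\qquad\|\varrho\|_4\lesssim\nu^{-3/2},\qquad\|\varrho\|_{4/3}\lesssim\nu^{-1/2}.
$$

Since $\varepsilon\le\nu^2$, we have $\varepsilon L\lesssim\nu$, and (C2) becomes

$$
\mathcal N\lesssim\mathcal E+K,\qquad\Big|\int\sigma_Y\varrho\Big|\le\frac{\mathcal E}{2}+C_1\nu .\tag{C7}
$$

Equation (C1) can be rewritten as

$$
\mathcal E+K+\int\sigma_Y\varrho=\text{const}-\frac{\mathcal W(Y)}\varepsilon-\int\Big(f_Y^2\varrho+v\cdot J-\frac M2|v|^2\varrho\Big).
$$

The $b$ component obeys $\dot\varrho=-\operatorname{div}J/M$. Up to a gradient, it also obeys $\dot J_k=-(\nu^2/M)\partial_lT_{kl}(w)-\varrho\,\partial_k|u|^2$. Differentiating the right side with these laws gives

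$$
\begin{aligned}
\frac{d}{d\tau}\Big(\mathcal E+K+\int\sigma_Y\varrho\Big)={}&-\int\Big(\dot v+v\cdot\nabla v+\frac{\nabla f_Y^2}{M}\Big)\cdot\tilde J-\frac1M\int\partial_lv_k\operatorname{Re}\big(\overline{\Pi_kw}\,\Pi_lw\big)\\
&+\int\varrho\,v\cdot\nabla\sigma_Y-\nabla_Y\mathcal H\cdot\dot Y .
\end{aligned}
$$

For $|x-q|\le1$, Eq. (4) gives $\dot v+v\cdot\nabla v=\ddot q=-\nabla f_X^2(q)/M$. The bracket in the first integral is therefore $O(\sqrt\kappa+|Y-X|)$ everywhere. That integral is thus $O(K+I+|Y-X|^2)$.

The second term is $O(K)$, and the third is $O(\mathcal N)$. By (C3), the last equals $\nabla_Y\mathcal H\cdot\mathbf r^\perp/(2\pi)$, which is also $O(\mathcal N)$.

The continuity equation gives

$$
\dot I=\int\nabla\kappa\cdot\big(\tilde J/M+(v-\dot q)\varrho\big)\lesssim I+K .
$$

Subtracting (4) from (C3) gives

$$
|\dot Y-\dot X|\lesssim|Y-X|+\sqrt I+\mathcal N .
$$

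Finally, set

$$
S=\mathcal E+K+\int\sigma_Y\varrho+I+|Y-X|^2+C_1\nu .
$$

By (C7), $S\ge\mathcal E/2+K+I+|Y-X|^2$, and the estimates above give $\dot S\lesssim S$. By (10) and (B3), $S(0)\lesssim\nu$. Hence $S\lesssim\nu$ on $[0,T]$, and Lemma 5 completes the proof. ∎
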